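\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator{\ave}{ave}
\allowdisplaybreaks

\title{Measurement Error-Robust Causal Inference\\ Without a Rank Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Constructed instrumental variables allow one to estimate an average treatment effect from error-prone confounders with no external information. The existing theory requires an outcome regression that is linear in those confounders, together with a rank condition that can easily fail. We show that, under classical measurement error of unknown distribution, positivity can take the place of the rank condition. In the linear model, instruments built from pairs of subjects give a closed-form, root-$n$ consistent and asymptotically normal estimator whenever the confounders have light tails. Counterexamples show that none of these three conditions can be dropped. For bounded confounders with mutually independent errors, root-$n$ estimation remains possible under every polynomial confounder effect, with no exceptional distributions. For bounded confounders and a binary exposure, a constant effect is identified under any known link even if the confounder effect is an arbitrary continuous function. If that function is $\alpha$-H\"older with $\alpha\le2$, the errors are bounded and the link is the identity, the minimax rate is exactly $(\log n)^{-\alpha/2}$. It is $1/\log n$ even in the linear model.
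\end{abstract}

\section{Introduction}
\label{sec:intro}

Adjusting for a noisy version of a confounder removes only part of the confounding, and the remainder can push an effect estimate in either direction. Most corrections use replicates, validation data, external instrumental variables (IVs), or a known error distribution. \citet{mvc}, henceforth MVC, showed how to do without these. Their main theorem gives a consistent and asymptotically normal (CAN) estimator of the average treatment effect (ATE), using functions of the exposure and the error-free covariates as IVs. They applied it to the effect of lead exposure on birth length in Bangladesh, where the confounder maternal protein intake is poorly measured.

MVC point out two limitations. The outcome regression must be linear in the error-prone confounders. In addition, a rank condition requires the mean of those confounders to be nonlinear in the other regressors. This can never hold for a binary exposure with no error-free covariates, and the constructed IVs appeared weak in their application. In this article we remove the rank condition, and then linearity.

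Several lines of work are close to ours. Constructed IVs originate with \citet{lewbel97}. \citet{gaowang} develop the theory based on a nonlinear first stage, and \citet{miles18} give related tests. \citet{lewbel12} and the supplement of MVC rely on heteroscedasticity instead, while \citet{dong} restrict the conditional mean of the disturbance to a subspace. \citet{bdl} identify additive and polynomial models by using error-free covariates as instruments through a first-stage model. Each of these approaches assumes some form of relevance. A second line takes the outcome disturbance to be independent of the true regressors, and obtains identification outside exceptional families such as the normal \citep{reiersol,schennachhu,benmoshe,kivva}. We restrict only the conditional mean of the outcome. Finally, recent results for a single proxy assume a known error mechanism \citep{vollmer} or exploit heavy tails \citep{bodik}.

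Our starting point is that the sum of two subjects' error-prone measurements is a valid IV for the difference of their regression equations. These paired IVs can be irrelevant only if changing the exposure translates the entire distribution of some linear combination of the confounders. Positivity, which MVC already assume, forbids such a translation when a tail is light.

We make four contributions. First, we give an estimator that is CAN under every distribution covered by the main theorem of MVC, and also, with no rank condition, under classical error, positivity and light tails. We show that these conditions cannot be dropped. Second, we extend root-$n$ estimation without a rank condition to arbitrary polynomials in several bounded error-prone confounders. Third, we establish identification for a nonparametric confounder effect and a nonlinear link, and find the minimax rate for the identity link. Finally, we remove the rank condition from the linear mediation analysis of MVC.

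Section \ref{sec:ate} treats the linear model, Section \ref{sec:nonlinear} nonlinear models, and Section \ref{sec:mediation} the error variance and mediation. Section \ref{sec:discussion} discusses limitations. All proofs are in Section \ref{sec:proofs}.

\section{Average treatment effect estimation in the linear model}
\label{sec:ate}

Let $Y$ be the outcome, $Z$ a real-valued exposure, and $C=(C_1,C_2)$ the confounders. The vector $C_2$ is measured correctly and may be empty. The vector $C_1$ is seen only through $C_1^*$. Write $W\equiv(Z,C_2)$ and $D\equiv(Z,C_2^T,C_1^{*T})^T$. We observe $n$ independent copies of $O\equiv(D,Y)$. Throughout, the counterfactuals $Y(z)$ satisfy consistency and no unobserved confounding given $C$. In this section,
\begin{equation}
\label{eq:linear}
E(Y\mid Z,C)=\theta_0+\theta_ZZ+\theta_{C_2}^TC_2+\theta_{C_1}^TC_1 .
\end{equation}
The ATE comparing $z'$ with $z''$ is then $\theta_Z(z'-z'')$, and $E\{Y(z)\}=E(Y)+\theta_Z\{z-E(Z)\}$. An asymptotically linear estimator of $\theta_Z$ therefore gives CAN estimators of both.

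\subsection{Assumptions}

Theorem 1 of MVC assumes \eqref{eq:linear}, finite fourth moments, the measurement model
\begin{equation}
\label{eq:mean}
E(C_1^*\mid W)=\gamma_0+\Gamma_1E(C_1\mid W)+\Gamma_2C_2,\qquad \Gamma_1\text{ nonsingular},
\end{equation}
and the rank condition that $E\{S(W)(1,D^T)\}$ is nonsingular for a chosen vector function $S$. When the rank condition fails, we use the following three assumptions.

\begin{assumption}[Classical error]
\label{as:error}
$C_1^*=\gamma_0+\Gamma_1C_1+\Gamma_2C_2+\varepsilon$, where $\Gamma_1$ is nonsingular, $\varepsilon$ is independent of $(Z,C)$, and $E(Y\mid Z,C,\varepsilon)=E(Y\mid Z,C)$.
\end{assumption}

The coefficients and the distribution of $\varepsilon$ are unknown. In the Bangladesh study, protein intake may thus be systematically misreported, provided that the random part of the error has the same distribution for all mothers.

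\begin{assumption}[Positivity]
\label{as:pos}
There are disjoint compact intervals $I_0$ and $I_1$, possibly single points, and $\delta>0$ such that $\Pr(Z\in I_b\mid C)\ge\delta$ almost surely for $b=0,1$.
\end{assumption}

This follows from the positivity assumption of MVC (their Assumption S3), whether imposed at two levels of a discrete exposure or on an interval of levels of a continuous one.

\begin{assumption}[One light tail]
\label{as:tail}
For every vector $\omega$ there is a sign $\varsigma\in\{-1,1\}$ such that, almost surely, $E\{\exp(t\varsigma\,\omega^TC_1)\mid W\}<\infty$ for all $t>0$.
\end{assumption}

This holds if $C_1$ is bounded or sub-Gaussian. It also holds for any nonnegative scalar confounder, such as protein intake, however heavy its upper tail.

Replacing $C_1$ by $\gamma_0+\Gamma_1C_1+\Gamma_2C_2$ is an invertible affine change of $C$ that preserves these assumptions and $\theta_Z$. Under Assumption \ref{as:error} we may therefore take $C_1^*=C_1+\varepsilon$, and we do so from now on.

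\subsection{Linear model setting with paired IVs}

For subjects $i$ and $j$, let $Y_{ij}\equiv Y_i-Y_j$ and $D_{ij}\equiv D_i-D_j$. Define two sets of instruments,
\[
T_{1,ij}\equiv(W_i,W_j),\qquad T_{2,ij}\equiv(W_i,W_j,C_{1,i}^*+C_{1,j}^*).
\]
Consider the restriction
\begin{equation}
\label{eq:valid}
E(Y_{12}-\theta^{*T}D_{12}\mid T_{k,12})=0\quad\text{for some $\theta^*$ with first coordinate $\theta_Z$.}
\end{equation}
For $k=1$ this follows from \eqref{eq:linear} and \eqref{eq:mean}, and is the restriction used by MVC. For $k=2$ it follows from \eqref{eq:linear} and Assumption \ref{as:error}, because $E(\varepsilon_1-\varepsilon_2\mid\varepsilon_1+\varepsilon_2)=0$ by symmetry. Restriction \eqref{eq:valid} determines $\theta_Z$ exactly when
\begin{equation}
\text{no vector $a$ with first coordinate $1$ satisfies } E(a^TD_{12}\mid T_{k,12})=0. \tag{R$_k$}
\end{equation}
Condition (R$_1$) says that $Z$ is not in the linear span of $1$, $C_2$ and $E(C_1^*\mid W)$. It is implied by the rank condition of MVC. We will show that (R$_2$) holds automatically.

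Our estimator combines pairwise differencing \citep{honore} with a continuum of instruments \citep{carrasco}. Let $K(t,t')\equiv\exp(-\|t-t'\|^2/2)$, $\lambda\equiv n^{-3/4}$, and let $e$ be the first coordinate vector. For $k=1,2$, define
\[
[\hat Q_k,\ \hat q_k]\equiv\frac1{n^4}\sum_{i,j,i',j'}K(T_{k,ij},T_{k,i'j'})\,D_{ij}\,[D_{i'j'}^T,\ Y_{i'j'}],
\qquad \hat\theta_k\equiv(\hat Q_k+\lambda I)^{-1}\hat q_k .
\]
The ridge term is needed because the confounder coefficients may be unidentified. Select $k=1$ if $e^T(\hat Q_1+\lambda I)^{-1}e\le\lambda^{-1/2}$, and $k=2$ otherwise. With the selected $k$, let $\hat\theta_Z\equiv e^T\hat\theta_k$ and $\hat\sigma^2\equiv n^{-1}\sum_i\hat\varphi_i^2$, where
\begin{align*}
\hat S(t)&\equiv n^{-2}\sum_{i,j}K(t,T_{k,ij})D_{ij}^T(\hat Q_k+\lambda I)^{-1}e,\\
\hat\varphi_i&\equiv n^{-1}\sum_j\{\hat S(T_{k,ij})-\hat S(T_{k,ji})\}(Y_{ij}-\hat\theta_k^TD_{ij}).
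\end{align*}

\begin{theorem}
\label{thm:can}
Suppose \eqref{eq:linear} holds, $C_1$ and $O$ have finite second moments, and either (a) model \eqref{eq:mean} and (R$_1$) hold, or (b) Assumptions \ref{as:error}--\ref{as:tail} hold. Then, for a function $\varphi$ with mean zero and finite variance $\sigma^2$,
\[
\sqrt n(\hat\theta_Z-\theta_Z)=n^{-1/2}\sum_{i=1}^n\varphi(O_i)+o_p(1)\rightsquigarrow N(0,\sigma^2),
\]
and $\hat\sigma^2\to\sigma^2$ in probability. If $\Var(Y\mid D)>0$ almost surely, then $\sigma^2>0$. In case (b), Assumptions \ref{as:pos} and \ref{as:tail} imply (R$_2$) and may be replaced by it.
\end{theorem}

Case (a) covers every distribution allowed by Theorem 1 of MVC. Case (b) asks for no nonlinearity, heteroscedasticity or non-normality, and allows every confounder to be mismeasured. The analyst does not need to know which case holds.

\subsection{Sharpness of the assumptions}

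Call two distributions of $(Z,C,C_1^*,Y)$ an \emph{indistinguishable pair} if both satisfy \eqref{eq:linear}, they give the same distribution of $O$, and their values of $\theta_Z$ differ. Counterfactuals satisfying consistency and no unobserved confounding can always be attached to each member.

\begin{theorem}
\label{thm:sharp}
(a) Fix a distribution of $(Z,C)$ that has finite second moments and satisfies Assumption \ref{as:pos}. If (R$_2$) holds when $C_1$ is measured exactly, then it holds for every integrable classical error whose characteristic function is nonzero on a dense set. Otherwise there is an indistinguishable pair satisfying Assumptions \ref{as:error} and \ref{as:pos}, one member of which has the given distribution of $(Z,C)$.

(b) There are indistinguishable pairs with binary $Z$ and scalar $C=C_1$ that satisfy Assumptions \ref{as:error}--\ref{as:tail} after any one of the following changes:
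\begin{itemize}
\item[(i)] Assumption \ref{as:tail} is replaced by $E\exp(t_0|C_1|)<\infty$, for any fixed $t_0$;
\item[(ii)] Assumption \ref{as:pos} is replaced by $0<\Pr(Z=1\mid C)<1$;
\item[(iii)] Assumption \ref{as:error} is replaced by $C_1^*=C_1+\varepsilon$, with $E(\varepsilon\mid Z,C,Y)=0$ and $E(\varepsilon^2\mid Z,C,Y)$ constant.
\end{itemize}
\end{theorem}

By (a), no method can succeed against an unknown error distribution in a design where the paired IVs are irrelevant. By (b)(iii), the rank condition cannot simply be deleted even under the strongest measurement model of MVC, their Assumption 4.

\section{Nonlinear outcome models}
\label{sec:nonlinear}

Now write $C^*\equiv(C_1^*,C_2)=C+\varepsilon\in\R^p$, padding $\varepsilon$ with zeros. We do not use knowledge of which coordinates are error-free. Suppose that $C$ is bounded and that, for a known inverse link $h$,
\begin{equation}
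\label{eq:nonlinear}
E(Y\mid Z,C)=h\{\theta_ZZ+g(C)\}.
\end{equation}

\subsection{Polynomial model setting}

Let $h$ be the identity, and let $g$ be a polynomial of total degree at most a known $d$. Put $B_b\equiv 1(Z\in I_b)$. As in \citet{hausman}, we treat the moments of the error as nuisance parameters. For a random variable $\xi$, read $E(\xi e^{s^TC^*})$ as the formal power series $\sum_\nu E(\xi C^{*\nu})s^\nu/\nu!$. Consider
\begin{equation}
\label{eq:poly}
G(\partial_s)\bigl\{u(s)E(B_be^{s^TC^*})\bigr\}=u(s)E\bigl\{B_b(Y-\tau Z)e^{s^TC^*}\bigr\},\qquad b=0,1 .
\end{equation}
The unknowns are a number $\tau$, a polynomial $G$ of degree at most $d$, and a product $u(s)=\prod_{j=1}^pu_j(s_j)$ of formal series with $u_j(0)=1$. Equating the coefficients of $s^\nu$ for $|\nu|\le N$ gives the \emph{system of order $N$}. It consists of finitely many polynomial equations in finitely many unknowns and observable moments. When the coordinates of $\varepsilon$ are independent, one solution is $\tau=\theta_Z$, $G=g$, $u=1/E(e^{s^T\varepsilon})$.

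\begin{theorem}
\label{thm:poly}
Suppose Assumptions \ref{as:error} and \ref{as:pos} hold, $C$ is bounded, and \eqref{eq:nonlinear} holds with the identity link and a polynomial $g$ of degree at most $d$. Suppose the coordinates of $\varepsilon$ are mutually independent with all moments finite, and $E(Y^4)<\infty$. Then (a) for some finite $N$, every real or complex solution of the system of order $N$ has $\tau=\theta_Z$; and (b) there is an estimator of $\theta_Z$, depending only on the data, $d$, $I_0$ and $I_1$, that is root-$n$ CAN at every such distribution and has a consistent variance estimator.
\end{theorem}

No distribution of the confounders and no polynomial is excluded, and neither $g$ nor the error distribution need be identified. The estimator is defined in the proof. It selects a finite system and a smooth branch of its solution for $\tau$, and evaluates that branch at the sample moments.

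\subsection{Nonparametric model setting}

Now let $Z\in\{0,1\}$ and leave $g$ unspecified. The parameter $\theta_Z$ is the ATE for the identity link and the conditional causal log odds ratio for the logit link. If $\varepsilon$ has a moment generating function, it cancels from an exponentially weighted mean:
\begin{equation}
\label{eq:tilt}
\mu_z(s)\equiv\frac{E(Ye^{s^TC}\mid Z=z)}{E(e^{s^TC}\mid Z=z)}=\frac{E(Ye^{s^TC^*}\mid Z=z)}{E(e^{s^TC^*}\mid Z=z)} .
\end{equation}
This cancellation is familiar from corrected estimating equations \citep{huangwang}. For large $s$, positivity forces the weighted distributions of $C$ in the two exposure groups to concentrate at the same point, which removes the confounding. This is a form of identification at infinity \citep{chamberlain}; \citet{kitamura} use limits of moment generating functions in a similar spirit for mixtures.

To state rates, fix $\delta\in(0,1/2)$, $M\ge2$ and $\alpha\in(0,2]$. Let $[\cdot]_\alpha$ be the H\"older seminorm on $\R^p$. Put $\|g\|_\alpha\equiv\|g\|_\infty+[g]_\alpha$ if $\alpha\le1$, and $\|g\|_\alpha\equiv\|g\|_\infty+\|\nabla g\|_\infty+[\nabla g]_{\alpha-1}$ otherwise. Let $\mathcal P_\alpha$ contain the distributions satisfying Assumption \ref{as:error} with $C^*=C+\varepsilon$, model \eqref{eq:nonlinear}, and
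\[
C,\varepsilon\in[-1,1]^p,\quad \delta\le\Pr(Z=1\mid C)\le1-\delta,\quad |\theta_Z|\le1,\quad \|g\|_\alpha\le1,\quad E(Y^2)\le M .
\]
Let $\hat\mu_z(s)$ be the sample version of the last ratio in \eqref{eq:tilt}, truncated to $h([-2,2])$ and set to $h(0)$ if group $z$ is empty. With $L\equiv(\log n)/(16p)$, define
\[
\tilde\theta_Z\equiv L^{-p}\int_{[0,L]^p}\bigl[h^{-1}\{\hat\mu_1(s)\}-h^{-1}\{\hat\mu_0(s)\}\bigr]\,ds .
\]

\begin{theorem}
\label{thm:np}
Let $Z$ be binary.

(a) Suppose Assumptions \ref{as:error} and \ref{as:pos} and model \eqref{eq:nonlinear} hold, $C$ is bounded, $g$ is continuous, and $h$ is continuous and strictly increasing. Then $\theta_Z$ is identified, whatever the distribution of $\varepsilon$.

(b) If $h$ is twice continuously differentiable with $h'>0$, then $\sup_{\mathcal P_\alpha}E|\tilde\theta_Z-\theta_Z|=O\{(\log n)^{-\alpha/2}\}$.

(c) For the identity link there is $c>0$ such that, for all large $n$, every estimator $\check\theta$ has $\sup_{\mathcal P_\alpha}E|\check\theta-\theta_Z|\ge c(\log n)^{-\alpha/2}$. For $\alpha=2$ this remains true if $g$ is required to be linear on $[-1,1]^p$.
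\end{theorem}

The estimator does not use $\alpha$ or $\delta$, and the exponent does not depend on $p$. In the worst case, a linear confounder effect is no easier to adjust for than an arbitrary one with a Lipschitz gradient.

\section{Measurement error variance and mediation analysis}
\label{sec:mediation}

Let $C_1=A$ be a scalar exposure measured as $A^*=A+\varepsilon$, and let $Z$ be a mediator. Suppose \eqref{eq:linear} holds with $\theta_A\equiv\theta_{C_1}$, and that $E(Z\mid A,C_2)=\beta_0+\beta_AA+\beta_{C_2}^TC_2$. Under the causal assumptions in Section S5 of MVC, the natural direct and indirect effects are $\theta_A(a'-a'')$ and $\beta_A\theta_Z(a'-a'')$. With $\theta\equiv(\theta_Z,\theta_{C_2}^T,\theta_A)^T$, $X\equiv(A^*,C_2^T)^T$ and $\theta_A\ne0$, direct calculation gives
\begin{equation}
\label{eq:med}
\sigma_\varepsilon^2=-\frac{\Cov(A^*,Y-\theta^TD)}{\theta_A},\qquad
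\begin{pmatrix}\beta_A\\ \beta_{C_2}\end{pmatrix}=\{\Var(X)-\sigma_\varepsilon^2ee^T\}^{-1}\Cov(X,Z),
\end{equation}
where $\sigma_\varepsilon^2\equiv\Var(\varepsilon)$. These are the identities underlying the method of MVC, which needs its rank condition to estimate $\theta$.

\begin{corollary}
\label{cor:med}
In this setting, suppose Assumptions \ref{as:error}--\ref{as:tail} hold, $A$ and $O$ have finite fourth moments, $(A,C_2)$ has a nonsingular covariance matrix, and $\theta_A\beta_A\ne0$. Then $\hat\theta_2$ is CAN for $\theta$. Substituting it and sample covariances into \eqref{eq:med} gives CAN estimators of $\sigma^2_\varepsilon$ and of the natural direct and indirect effects.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

Positivity is usually viewed as a condition that makes adjustment possible once the confounders are observed. Under classical error it also supplies the relevance that constructed IV methods have had to assume. The price is an error that is independent of the true variables, where MVC restrict only its conditional mean. Theorem \ref{thm:sharp} shows that some such strengthening is unavoidable, and our estimator reverts to their weaker restriction whenever that suffices.

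Some limitations remain. The root-$n$ results hold at each fixed distribution, and by Theorem \ref{thm:np}(c) no estimator can make them uniform. Normal approximations may therefore be poor when the exposure nearly translates the confounder distribution. We have not studied efficiency or finite-sample performance, and the estimator in Theorem \ref{thm:poly} is not proposed as a practical algorithm. We do not know whether that theorem holds for correlated errors, although Theorems \ref{thm:can} and \ref{thm:np} allow them. Finally, our models take the effect to be constant on the link scale. Some restriction of this kind is needed, since an unrestricted regression is always compatible with there being no measurement error.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{equation}{0}

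\section{Proofs}
\label{sec:proofs}

\subsection{The linear model}

\begin{lemma}
\label{lem:rel}
Suppose Assumptions \ref{as:error}--\ref{as:tail} hold and $D$ and $C_1$ are integrable. If $a=(a_Z,a_2^T,a_1^T)^T$ satisfies $E(a^TD_{12}\mid T_{2,12})=0$, then $V\equiv a_ZZ+a_2^TC_2+a_1^TC_1$ is independent of $W$, and $a_Z=0$.
\end{lemma}

\begin{proof}
Write $a^TD=V+\eta$ with $\eta\equiv a_1^T\varepsilon$. The sum $a^T(D_1+D_2)$ is a function of $T_{2,12}$, and $E\{(\eta_1-\eta_2)e^{it(\eta_1+\eta_2)}\}=0$ by symmetry. Hence
\[
0=E\{a^TD_{12}e^{ita^T(D_1+D_2)}\mid W_1,W_2\}
=(Ee^{it\eta})^2\,E\{(V_1-V_2)e^{it(V_1+V_2)}\mid W_1,W_2\}.
\]
Outside a single null set this holds for all rational $t$, and so by continuity for all real $t$. Let $\phi_w$ be the characteristic function of $V$ given $W=w$. For almost every pair $(w_1,w_2)$ we obtain $\phi_{w_1}'\phi_{w_2}=\phi_{w_1}\phi_{w_2}'$ near zero. Thus $\phi_{w_1}=\phi_{w_2}$ near zero.

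Let $\varsigma$ be the sign that Assumption \ref{as:tail} assigns to $a_1$. Both characteristic functions extend analytically to the half-plane $\varsigma\,\mathrm{Im}(t)<0$, continuously up to the real axis. Their difference vanishes on a real interval, so by Schwarz reflection it vanishes identically. Therefore $V$ is independent of $W$, and $Ee^{t\varsigma V}<\infty$ for all $t>0$.

Since $V-a_ZZ$ is a function of $C$, Assumption \ref{as:pos} gives, for $b=0,1$ and $t>0$,
\[
\delta\,Ee^{t\varsigma(V-a_ZZ)}\le E\{B_be^{t\varsigma(V-a_ZZ)}\}\le Ee^{t\varsigma(V-a_ZZ)} .
\]
The middle term equals $Ee^{t\varsigma V}E(B_be^{-t\varsigma a_ZZ})$, which is finite. It follows that
\[
\delta\le E(B_1e^{-t\varsigma a_ZZ})/E(B_0e^{-t\varsigma a_ZZ})\le1/\delta\qquad(t>0).
\]
The intervals $I_0$ and $I_1$ are separated. If $a_Z\ne0$, the ratio would therefore tend to $0$ or $\infty$ as $t\to\infty$.
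\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}]
\emph{Validity.} Under \eqref{eq:mean}, solve for $E(C_1\mid W)$ and substitute into \eqref{eq:linear}. This shows that $E(Y-\theta^{*T}D\mid W)$ is constant for some $\theta^*$ with first coordinate $\theta_Z$, which gives \eqref{eq:valid} for $k=1$.

Under Assumption \ref{as:error}, let $\theta^*$ be the vector of slopes in \eqref{eq:linear} and $U\equiv Y-E(Y\mid Z,C)$. Then $Y_{12}-\theta^{*T}D_{12}=U_1-U_2-\theta_{C_1}^T(\varepsilon_1-\varepsilon_2)$. This has mean zero given $\varepsilon_1+\varepsilon_2$ and both subjects' values of $(Z,C)$. These variables determine $T_{2,12}$, so \eqref{eq:valid} holds for $k=2$. In case (b), Lemma \ref{lem:rel} gives (R$_2$).

\emph{Expansion for fixed $k$.} Suppose \eqref{eq:valid} and (R$_k$) hold, and drop the index $k$. Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$, and let $\Phi(t)\equiv K(t,\cdot)$, which has norm one. For an integrable $\xi$ and a standard normal measure $\pi$,
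\[
\|E\{\xi\Phi(T_{12})\}\|^2=\int|E(\xi e^{i\omega^TT_{12}})|^2\,\pi(d\omega).
\]
So $E\{\xi\Phi(T_{12})\}=0$ if and only if $E(\xi\mid T_{12})=0$. Define linear maps into $\mathcal H$ by
\[
\mathsf Aa\equiv E\{a^TD_{12}\Phi(T_{12})\},\qquad \hat{\mathsf A}a\equiv n^{-2}\sum_{i,j}a^TD_{ij}\Phi(T_{ij}).
\]
Then $\hat Q=\hat{\mathsf A}^*\hat{\mathsf A}$. Put $Q\equiv\mathsf A^*\mathsf A$. Condition (R$_k$) says that $e$ is orthogonal to $\ker\mathsf A=\ker Q$, so $e=Qv$ for some $v$. Let $\theta^\circ=Qw$ be the projection of $\theta^*$ onto the range of $Q$. Then $e^T\theta^\circ=\theta_Z$, and \eqref{eq:valid} holds with $\theta^\circ$ in place of $\theta^*$.

Let $R_i\equiv Y_i-\theta^{\circ T}D_i$ and $\hat r\equiv n^{-2}\sum_{i,j}(R_i-R_j)\Phi(T_{ij})$. The summands defining $\hat r$ and $\hat{\mathsf A}$ are square integrable, and are independent for disjoint pairs of indices. Expanding squared norms shows that $\hat r$ and $\hat{\mathsf A}-\mathsf A$ are $O_p(n^{-1/2})$. Hence so is $F\equiv Q-\hat Q$.

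With $P\equiv(\hat Q+\lambda I)^{-1}$, the spectral theorem gives $\|P\|\le\lambda^{-1}$, $\|P\hat Q\|\le1$ and $\|\hat{\mathsf A}P\|\le\lambda^{-1/2}$. Writing $Q=\hat Q+F$, we get
\begin{equation}
\label{eq:qpq}
\|QPQ\|\le\|\hat Q\|+2\|F\|+\|F\|^2/\lambda=O_p(1).
\end{equation}
Moreover, in probability,
\begin{align*}
\hat\theta-\theta^\circ&=P\hat{\mathsf A}^*\hat r-\lambda P(\hat Q+F)w\to0,\\
\hat S=\hat{\mathsf A}Pe&=\hat{\mathsf A}v-\lambda\hat{\mathsf A}Pv+\hat{\mathsf A}PFv\to S\equiv\mathsf Av .
\end{align*}
The second convergence is in $\mathcal H$, and hence uniform. The first identity and \eqref{eq:qpq} now yield
\[
e^T\hat\theta-\theta_Z=\langle\hat S,\hat r\rangle-\lambda v^TQPQw
=n^{-2}\sum_{i,j}S(T_{ij})(R_i-R_j)+o_p(n^{-1/2}).
\]
Up to a factor $1-1/n$, the sum is a mean-zero $U$-statistic with a square-integrable kernel. Such a statistic differs from its H\'ajek projection by $o_p(n^{-1/2})$ \citep[Theorem 12.3]{vdv}. This is the claimed expansion, with
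\[
\varphi(O_1)\equiv E[\{S(T_{12})-S(T_{21})\}(R_1-R_2)\mid O_1].
\]

\emph{Variance.} Let $\bar\varphi_i$ be $\hat\varphi_i$ with $(S,\theta^\circ)$ in place of $(\hat S,\hat\theta)$. The two convergences above and finite second moments give $n^{-1}\sum_i(\hat\varphi_i-\bar\varphi_i)^2=o_p(1)$. Conditioning on $O_i$ gives $E\{\bar\varphi_i-\varphi(O_i)\}^2=O(1/n)$. Hence $\hat\sigma^2\to\sigma^2$.

Next, $\varphi(O)$ equals $Y\zeta(D)$ plus a function of $D$, where $\zeta(D_1)\equiv E\{S(T_{12})-S(T_{21})\mid D_1\}$. We have $E\{Z\zeta(D)\}=\langle S,\mathsf Ae\rangle=v^TQe=1$, so $\zeta(D)$ is not almost surely zero. The claim about positivity of $\sigma^2$ follows from $\sigma^2\ge E\{\zeta(D)^2\Var(Y\mid D)\}$.

\emph{Selection of $k$.} Take $k=1$ in the notation above. If (R$_1$) holds, then $e^TPe=O_p(1)$ by \eqref{eq:qpq}, so $k=1$ is selected with probability tending to one. This choice is valid in both cases, because Assumption \ref{as:error} implies \eqref{eq:mean}. If (R$_1$) fails, we are in case (b). Choose $a\in\ker\mathsf A$ with $e^Ta=1$. By the Cauchy--Schwarz inequality,
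\[
e^TPe\ge(\|\hat{\mathsf A}a\|^2+\lambda\|a\|^2)^{-1}=\{O_p(1/n)+\lambda\|a\|^2\}^{-1},
\]
so $k=2$ is selected with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let a superscript $0$ denote exact measurement, and let $s$ be the block of $\omega$ that multiplies $C_{1,1}^*+C_{1,2}^*$. By independence and symmetry of the errors,
\[
E(a^TD_{12}e^{i\omega^TT_{2,12}})=(Ee^{is^T\varepsilon})^2\,E(a^TD^0_{12}e^{i\omega^TT^0_{2,12}}).
\]
The first claim follows from continuity and uniqueness of Fourier transforms.

Now suppose $E(a^TD^0_{12}\mid T^0_{2,12})=0$ with $a_Z=1$, and put $V\equiv a^TD^0$. Here $a_1\ne0$, since otherwise $Z$ would be a function of $C_2$, contrary to Assumption \ref{as:pos}. Let primes denote an independent copy of $(Z,C)$, let $\xi$ be an independent standard normal variable, and set
\[
\varepsilon\equiv C_1'+a_1(Z'+a_2^TC_2')/\|a_1\|^2,\qquad Y\equiv V+\xi .
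\]
This distribution has $\theta_Z=1$. The vector $D$ is a function of $T^0\equiv(W,W',C_1+C_1')$, and $a^TD=V+V'$. Since $E(V-V'\mid T^0)=0$, we obtain $E(Y\mid D)=a^TD/2$. Declaring $C_1^*$ to be the true confounder, measured without error, therefore gives a linear model with the same observed data and $\theta_Z=1/2$. It satisfies Assumption \ref{as:pos} because $\Pr(Z\in I_b\mid C,\varepsilon)\ge\delta$.

(b) Let $Z$ be Bernoulli$(1/2)$ and $C_1=V-Z$, with $V$ independent of $Z$. Then $a=(1,1)^T$ violates (R$_2$) under exact measurement, and the preceding construction applies. For (i), take $V$ to be Laplace with rate greater than $t_0$. The likelihood ratio of $V-1$ to $V$ is then bounded above and below, so Assumption \ref{as:pos} holds. For (ii), take $V$ to be normal.

For (iii), let $C_1=\pm1/2$ with equal probabilities. Given $C_1$, let $Z\in\{0,1\}$ and $C_1^*\in\{-1,1\}$ be independent, each equal to $1$ with probability $(1+C_1)/2$. Put $Y\equiv C_1+\xi$. Then $\theta_Z=0$, and the error has conditional mean $0$ and variance $3/4$. Bayes' rule gives $E(Y\mid Z,C_1^*)=(C_1^*+2Z-1)/5$. The error-free reading of the same data therefore has $\theta_Z=2/5$.
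\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:med}]
Suppose $E(a^TD_{12}\mid T_{2,12})=0$. By Lemma \ref{lem:rel}, $a_Z=0$ and $V=a_1A+a_2^TC_2$ is independent of $(Z,C_2)$. Thus $\Cov(V,C_2)=0$ and $0=\Cov(V,Z)=\beta_A\Cov(V,A)$. It follows that $\Var(V)=0$, so $a=0$. The matrix $Q$ for $k=2$ is therefore nonsingular, and the expansion in the proof of Theorem \ref{thm:can} holds with any coordinate vector in place of $e$. The delta method applied to \eqref{eq:med} completes the proof.
\end{proof}

\subsection{The polynomial model}

The difficulty is that a solution $u$ of \eqref{eq:poly} need not come from a probability distribution, or even converge. We show that one of its factors is nevertheless regular enough for its argument to be sent to infinity. This removes one coordinate at a time.

Let $\mathcal B$ be the set of complex-valued real-analytic functions on $\R$ whose derivatives of every order $l\ge0$ are bounded. It is closed under sums, products, conjugation, differentiation, and division by members bounded away from zero. Call a formal series $f$ in one variable, with $f(0)=1$, \emph{tame} if it formally solves
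\begin{equation}
\label{eq:ode}
f^{(r)}=\sum_{l<r}a_lf^{(l)}\qquad\text{for some $r\ge1$ and $a_0,\dots,a_{r-1}\in\mathcal B$}.
\end{equation}
A formal solution of \eqref{eq:ode} is determined by its first $r$ coefficients. A tame series is therefore the Taylor series of a real-analytic solution on all of $\R$, which we also call $f$.

\begin{lemma}
\label{lem:seq}
If $f$ is tame, there is a sequence $t_m\to\infty$ such that $f(t_m)\ne0$ and $f^{(l)}(t_m)/f(t_m)$ has a finite limit for every $l$.
\end{lemma}

\begin{proof}
The vector $J\equiv(f,\dots,f^{(r-1)})$ solves a linear system with bounded coefficients, and $J(0)\neq0$. So $J$ never vanishes, and by Gronwall's inequality $\|J(m+x)\|/\|J(m)\|$ is bounded over integers $m$ and $x\in[0,1]$. Every derivative of $f$ is a combination of the entries of $J$ with coefficients in $\mathcal B$. Thus the functions $f(m+\cdot)/\|J(m)\|$ have derivatives of each order bounded on $[0,1]$, uniformly in $m$.

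By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly together with all derivatives. The vector of derivatives of orders $0,\dots,r-1$ of the limit has norm one at zero. The limit is therefore nonzero at some $x_0\in[0,1]$. Take $t_m=m+x_0$ along the subsequence, for large $m$.
\end{proof}

In the next two lemmas, $v(s)=\prod_{j=1}^pv_j(s_j)$ is a product of complex formal series with $v_j(0)=1$, and $G$ is a complex polynomial. We write $G(C+\partial)v\equiv\sum_\nu(\partial^\nu G)(C)\,\partial^\nu v/\nu!$. To single out the first coordinate, write $s=(t,\bar s)$, $C=(C^{(1)},\bar C)$ and $v=v_1\bar v$, and let $\bar\partial$ denote differentiation in $\bar s$. Then
\begin{equation}
\label{eq:split}
G(C+\partial)v=\sum_{l\ge0}\frac{v_1^{(l)}(t)}{l!}\,(\partial_1^lG)(C^{(1)},\bar C+\bar\partial)\bar v .
\end{equation}
Let $E_t(\xi)\equiv E(\xi e^{tC^{(1)}})/E(e^{tC^{(1)}})$. If $\xi$ and $C$ are bounded, then $t\mapsto E_t(\xi)$ is in $\mathcal B$. This follows by iterating the formula $\frac{d}{dt}E_t(\xi)=E_t(\xi C^{(1)})-E_t(\xi)E_t(C^{(1)})$.

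\begin{lemma}
\label{lem:tame}
Let $C\in\R^p$ and $H\in\mathbb C$ be bounded random variables, and let $G$ be nonconstant. If $E[e^{s^TC}\{G(C+\partial)-H\}v]=0$ as a formal series, then some $v_j$ is tame.
\end{lemma}

\begin{proof}
We use induction on $p$. Relabel the coordinates so that $G$ has degree $r\ge1$ in the first one, with leading coefficient $G_r(\bar c)\not\equiv0$. Substitute \eqref{eq:split}, take the coefficient of $\bar s^\nu$, and divide by $E(e^{tC^{(1)}})$. This gives formal identities
\[
\sum_{l=0}^ra_{\nu,l}(t)v_1^{(l)}(t)=0,\qquad a_{\nu,l}\in\mathcal B .
\]
Here $a_{\nu,r}(t)=E_t\{q_\nu(\bar C)\}$, where the polynomial $q_\nu(\bar c)$ is the coefficient of $\bar s^\nu$ in $e^{\bar s^T\bar c}G_r(\bar c+\bar\partial)\bar v$.

Suppose that $\sum_{|\nu|\le N}|a_{\nu,r}|^2$ is bounded away from zero on $\R$ for some $N$. Multiply the $\nu$th identity by the conjugate of $a_{\nu,r}$, add over $|\nu|\le N$, and divide by this sum of squares. The result has the form \eqref{eq:ode}, so $v_1$ is tame. This case always occurs if $G_r$ is constant, since then $a_{0,r}=G_r$. In particular it occurs if $p=1$.

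Otherwise $G_r$ is nonconstant, and there are $t_N$ with $\sum_{|\nu|\le N}|a_{\nu,r}(t_N)|^2\to0$. Along a subsequence, the distributions of $\bar C$ under $E_{t_N}$ converge weakly to a compactly supported distribution, with expectation $E_\infty$. Then $E_\infty\{q_\nu(\bar C)\}=0$ for every $\nu$. Equivalently, $E_\infty\{e^{\bar s^T\bar C}G_r(\bar C+\bar\partial)\bar v\}=0$. The induction hypothesis, with $H=0$, shows that a factor of $\bar v$ is tame.
\end{proof}

\begin{lemma}
\label{lem:key}
Let $p\ge0$, let $C\in\R^p$ be bounded, and let $Z\in I_0\cup I_1$ satisfy Assumption \ref{as:pos}. Let $g$ be a complex polynomial and $\kappa\in\mathbb C$. If
\begin{equation}
\label{eq:key}
E\bigl[B_be^{s^TC}\{G(C+\partial)-g(C)-\kappa Z\}v\bigr]=0,\qquad b=0,1,
\end{equation}
then $\kappa=0$.
\end{lemma}

\begin{proof}
We again use induction on $p$. If $p=0$, then $G$ and $g$ are constants and $G-g=\kappa E(Z\mid Z\in I_b)$ for both $b$. The two conditional means differ, so $\kappa=0$.

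Let $p\ge1$. If $G$ is constant, $v$ cancels from \eqref{eq:key} and can be replaced by $1$, whose factors are tame. Otherwise, add the two equations and apply Lemma \ref{lem:tame}. In either case we may relabel so that $v_1$ is tame.

Take $t_m$ from Lemma \ref{lem:seq}, and let $\rho_l\equiv\lim v_1^{(l)}(t_m)/v_1(t_m)$. Along a subsequence, the distributions of $(Z,C)$ under $E_{t_m}$ converge weakly to a limit with expectation $E_\infty$. Under this limit $C^{(1)}$ equals $c^*$, the upper endpoint of its original support. Each $B_b$ is continuous on $I_0\cup I_1$, and $E_t\{B_bf(C)\}\ge\delta E_t\{f(C)\}$ for every continuous $f\ge0$. The limit therefore also satisfies Assumption \ref{as:pos}.

Substitute \eqref{eq:split} into \eqref{eq:key}, take the coefficient of $\bar s^\nu$, and divide by $E(e^{tC^{(1)}})$. This gives
\[
\sum_lE_t\{B_bq_{\nu,l}(Z,C)\}\,v_1^{(l)}(t)=0,
\]
a finite sum in which each $q_{\nu,l}$ is a polynomial. All terms are real-analytic on $\R$, so this formal identity holds at every real $t$. Evaluate it at $t_m$, divide by $v_1(t_m)$, and pass to the limit. Collecting the results over $\nu$ gives
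\[
E_\infty\bigl[B_be^{\bar s^T\bar C}\{\bar G(\bar C+\bar\partial)-g(c^*,\bar C)-\kappa Z\}\bar v\bigr]=0,
\qquad \bar G(\bar c)\equiv\sum_l\frac{\rho_l}{l!}(\partial_1^lG)(c^*,\bar c).
\]
This is \eqref{eq:key} in dimension $p-1$ with the same $\kappa$. Hence $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
(a) Let $(\tau,G,u)$ be a complex solution of \eqref{eq:poly} to all orders. Put $v\equiv u\,E(e^{s^T\varepsilon})$, which is a product because the coordinates of $\varepsilon$ are independent. By Assumption \ref{as:error}, \eqref{eq:poly} becomes
\[
G(\partial_s)\{vE(B_be^{s^TC})\}=vE[B_b\{g(C)+(\theta_Z-\tau)Z\}e^{s^TC}].
\]
Leibniz's rule gives $G(\partial_s)(ve^{s^Tc})=e^{s^Tc}G(c+\partial)v$. Thus \eqref{eq:key} holds with $\kappa=\theta_Z-\tau$, under the distribution conditioned on $Z\in I_0\cup I_1$. This conditioning preserves Assumption \ref{as:pos}, so Lemma \ref{lem:key} gives $\tau=\theta_Z$.

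We pass to a finite system by the argument for the Nullstellensatz in countably many variables \citep{lang}. Add an unknown $y$ and the equation $y(\tau-\theta_Z)=1$. If (a) fails, every finite subset of the enlarged system has a complex solution. The equations then generate a proper ideal in the polynomial ring over $\mathbb C$ in the countably many unknowns. The quotient by a maximal ideal containing it is a field of at most countable dimension over $\mathbb C$. This field is $\mathbb C$, because a transcendental element $x$ would give uncountably many linearly independent elements $1/(x-c)$, $c\in\mathbb C$. The quotient map is then a solution to all orders with $\tau\ne\theta_Z$, a contradiction.

(b) Let $m_N$ be the vector of observable moments in the system of order $N$, and let $\hat m_N$ be its sample version. The entries are means of $B_bC^{*\nu}$, $B_bZC^{*\nu}$ and $B_bYC^{*\nu}$, all of which have finite variance. Let $\mathcal M_N$ be the set of real values of this vector for which the system has a real solution and all real solutions share one value of $\tau$. Call this value $\tau_N$.

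By the Tarski--Seidenberg theorem, a set defined from polynomial equations and inequalities by real quantifiers is semialgebraic. Hence $\mathcal M_N$ and $\tau_N$ are semialgebraic. By $C^1$ cell decomposition \citep[Chapter 7, Section 3]{vdd}, the domain of a semialgebraic function is a finite union of locally closed sets, on each of which the function is the restriction of a $C^1$ function defined on an open set. Each locally closed set is a countable union of compact sets.

Letting $N$ vary, we obtain a sequence $(N_l,\mathcal K_l,f_l)$, $l=1,2,\dots$, which does not depend on the data distribution and has the following properties. Each $\mathcal K_l\subset\mathcal M_{N_l}$ is compact. The function $f_l$ is $C^1$ on a neighborhood of $\mathcal K_l$ and equals $\tau_{N_l}$ on $\mathcal K_l$. For each $N$, the sets $\mathcal K_l$ with $N_l=N$ cover $\mathcal M_N$.

Let $\hat l$ be the smallest $l\le n$ with $\mathrm{dist}(\hat m_{N_l},\mathcal K_l)\le n^{-1/4}$. The estimator is $f_{\hat l}(\hat m_{N_{\hat l}})$, or zero if this is undefined.

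The truth is a real solution of every system. By (a), there is therefore a smallest $l^*$ with $m_{N_{l^*}}\in\mathcal K_{l^*}$, and $f_{l^*}(m_{N_{l^*}})=\theta_Z$. For each of the finitely many $l<l^*$, the distance from $m_{N_l}$ to $\mathcal K_l$ is positive. Hence $\Pr(\hat l=l^*)\to1$. The central limit theorem and the delta method give asymptotic normality. The usual plug-in variance estimator, based on $\nabla f_{\hat l}$ and the sample covariance matrix of the moment functions, is consistent.
\end{proof}

\subsection{The nonparametric model}

\begin{proof}[Proof of Theorem \ref{thm:np}(a)]
Define $\mu_z$ by the first ratio in \eqref{eq:tilt}. Since $C$ is bounded, $\mu_z$ is analytic on a complex neighborhood of $\R^p$. The second equality in \eqref{eq:tilt} holds for purely imaginary $s$ near zero, where the characteristic function of $\varepsilon$ does not vanish. The observed distribution thus determines the Taylor series of $\mu_z$ at zero, and hence $\mu_z$ on $\R^p$.

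By positivity, $C$ has the same compact support in both exposure groups. Its support function is convex, and so is differentiable at almost every $\omega$. At such an $\omega$, the function $\omega^Tc$ has a unique maximizer $c_\omega$ over the support. Consequently $\mu_z(t\omega)\to h\{\theta_Zz+g(c_\omega)\}$ as $t\to\infty$. For almost every $\omega$, therefore,
\[
\theta_Z=\lim_{t\to\infty}\bigl[h^{-1}\{\mu_1(t\omega)\}-h^{-1}\{\mu_0(t\omega)\}\bigr].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}(b)]
All implied constants depend only on $(p,\delta,M,\alpha,h)$. Take $n$ large enough that $L\ge1$, and let $\ave$ denote the average over $s\in[0,L]^p$.

Put $\Lambda_z(s)\equiv\log E(e^{s^TC}\mid Z=z)$, and let $E_{z,s}$ denote expectation in group $z$ after weighting by $\exp\{s^TC-\Lambda_z(s)\}$. The weighted mean of $C$ is $m_z\equiv\nabla\Lambda_z$, and its covariance matrix is $\nabla^2\Lambda_z$. Let $v_z$ be the trace of this matrix. Since $m_z\in[-1,1]^p$, integrating each $\partial_j^2\Lambda_z$ in $s_j$ gives
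\begin{equation}
\label{eq:var}
\ave v_z\le2p/L .
\end{equation}
The likelihood ratio of $C$ between the two groups lies in $[\delta^2,\delta^{-2}]$. Hence $\ell\equiv\Lambda_1-\Lambda_0$ satisfies $|\ell|\le2\log(1/\delta)$. The weighted likelihood ratio is then at most $\delta^{-4}$, so
\[
\|m_1-m_0\|^2\le E_{1,s}\|C-m_0\|^2\le\delta^{-4}v_0 .
\]

The map $c\mapsto h\{\theta_Zz+g(c)\}$ has bounded $\|\cdot\|_\alpha$ norm. Expand it around $m_z$, noting that when $\alpha>1$ the linear term has weighted mean zero. Since $h^{-1}$ is Lipschitz on $h([-2,2])$,
\[
|h^{-1}\{\mu_z(s)\}-\theta_Zz-g(m_z)|\lesssim E_{z,s}\|C-m_z\|^\alpha\le v_z^{\alpha/2}.
\]
By \eqref{eq:var} and Jensen's inequality, the average of the right side is $O(L^{-\alpha/2})$.

It remains to bound $\ave\{g(m_1)-g(m_0)\}$. Convolve $g$ with a smooth, symmetric, compactly supported kernel of bandwidth $\eta\equiv L^{-1/2}$. The result $f$ satisfies $\|f-g\|_\infty\lesssim\eta^\alpha$, and its first and second derivatives are $O(\eta^{\alpha-2})$. Since $m_1-m_0=\nabla\ell$, Taylor's theorem gives
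\[
f(m_1)-f(m_0)=\nabla f(m_0)^T\nabla\ell+O(\eta^{\alpha-2}v_0).
\]
Integrating by parts in each coordinate and using the bound on $\ell$,
\[
\ave\{\nabla f(m_0)^T\nabla\ell\}=O(\eta^{\alpha-2}/L)-\ave\bigl[\ell\,\mathrm{tr}\{\nabla^2f(m_0)\nabla^2\Lambda_0\}\bigr]=O(\eta^{\alpha-2}/L).
\]
The last step uses \eqref{eq:var} and the fact that every entry of $\nabla^2\Lambda_0$ is at most $v_0$ in absolute value. Altogether,
\[
\bigl|\ave\{h^{-1}(\mu_1)-h^{-1}(\mu_0)\}-\theta_Z\bigr|\lesssim L^{-\alpha/2}+\eta^\alpha+\eta^{\alpha-2}/L\lesssim L^{-\alpha/2}.
\]

We now bound the sampling error. Before truncation,
\[
\hat\mu_z(s)-\mu_z(s)=\frac{n^{-1}\sum_i1(Z_i=z)\{Y_i-\mu_z(s)\}e^{s^TC_i^*}}{n^{-1}\sum_i1(Z_i=z)e^{s^TC_i^*}} .
\]
Here $|s^TC^*|\le2pL$. The numerator has mean zero and standard deviation $O(e^{2pL}n^{-1/2})$. Outside an event of exponentially small probability, each group contains at least $n\delta/2$ subjects, and the denominator is at least $e^{-2pL}\delta/2$. Truncation does not increase the error, and it keeps the estimator bounded. The expected sampling error of $\tilde\theta_Z$ is thus $O(e^{4pL}n^{-1/2})=O(n^{-1/4})$, which is negligible.
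\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}(c)]
It suffices to take $p=1$, setting any other coordinates to zero. We first construct pairs with unbounded support and identical observed distributions, and then truncate them. In each pair, the second member treats $C^*$ as the true confounder measured without error. It inherits the positivity bound from the first member. Below, $\xi$ is an independent standard normal variable, $\eta\in(0,1)$, and $c_0>0$ is a small constant that does not depend on $\eta$.

\emph{H\"older class.} Let $J$ and $J'$ be independent integer-valued variables with masses proportional to $e^{-j^2}$ and $e^{-(j+1/2)^2}$. Given $J+J'=x$, the mass of $J$ is proportional to $\exp\{-2(j-x/2-1/4)^2\}$. The function
\[
\rho(y)\equiv\sum_j(-1)^je^{-2(j-y)^2}\Big/\sum_je^{-2(j-y)^2}
\]
is even and satisfies $\rho(y+1)=-\rho(y)$. Every $x/2+1/4$ is congruent to $\pm1/4$ modulo one. So $r_x\equiv E\{(-1)^J\mid J+J'=x\}$ has the same square for all $x$, namely $r^2\equiv\rho(1/4)^2<1$.

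Let $\gamma\equiv1-2\delta$ and $\Pr(Z=1\mid J,J')=\{1+\gamma(-1)^J\}/2$. By Bayes' rule, the conditional means of $(-1)^J$ given $J+J'=x$ and $Z=z$ are
\[
e_1(x)=\frac{r_x+\gamma}{1+\gamma r_x},\qquad e_0(x)=\frac{r_x-\gamma}{1-\gamma r_x}.
\]
Their difference is $\kappa\equiv2\gamma(1-r^2)/(1-\gamma^2r^2)>0$, which does not depend on $x$.

Set $C\equiv\eta J$, $\varepsilon\equiv\eta J'$ and $Y\equiv c_0\eta^\alpha(-1)^J+\xi$. The first member has $\theta_Z=0$ and $g(c)=c_0\eta^\alpha\cos(\pi c/\eta)$. The second has
\[
\theta_Z=c_0\kappa\eta^\alpha,\qquad g(c)=c_0\eta^\alpha\sum_xe_0(x)\psi(c/\eta-x),
\]
where $\psi$ is a fixed smooth function supported in $(-1/2,1/2)$ with $\psi(0)=1$. For small $c_0$, both members have $\|g\|_\alpha\le1$ and $|\theta_Z|\le1$. Take $\eta=c_1(\log n)^{-1/2}$.

\emph{Linear class.} Let $V$ and $\varepsilon$ be independent Laplace variables with scale $\eta$, and let $Z$ be an independent Bernoulli$(1/2)$ variable. Put $b\equiv\eta\log\{(1-\delta)/\delta\}$, $C\equiv V+bZ$ and $Y\equiv c_0C+\xi$. Then $\delta\le\Pr(Z=1\mid C)\le1-\delta$, and the first member has $\theta_Z=0$. Since $E(V\mid V+\varepsilon)=(V+\varepsilon)/2$, we have $E(Y\mid Z,C^*)=c_0(C^*+bZ)/2$. The second member is therefore linear with $\theta_Z=c_0b/2$. For small $c_0$, this is at most one, and both linear functions extend from $[-1,1]$ to functions with $\|g\|_2\le1$. Take $\eta=c_1/\log n$.

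\emph{Truncation.} In either construction, a small enough constant $c_1>0$ gives $\Pr(|C|>1/2)+\Pr(|\varepsilon|>1/2)=O(n^{-2})$. Condition the first member on $\{|C|\le1,|\varepsilon|\le1\}$ and the second on $\{|C^*|\le1\}$. This preserves the independence of the error and the conditional distribution of $(Z,Y)$ given the true confounder. Both resulting distributions belong to the stated class.

Their observed distributions are within total variation distance $O(n^{-2})$. The distributions of $n$ observations are thus within $O(n^{-1})$. If the two values of $\theta_Z$ differ by $\Delta$, the triangle inequality shows that the two risks of any estimator sum to at least $\Delta\{1-O(n^{-1})\}$. Finally, $\Delta$ is a positive multiple of $(\log n)^{-\alpha/2}$ in the first construction and of $1/\log n$ in the second.
\end{proof}

\end{document}
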